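\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\e{\mathbf{e}}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cM{\mathcal M}
\def\cP{\mathcal P}
\def\cT{\mathcal T}

\begin{document}

\title[Weyl sums with digital restrictions]{Weyl sums with digital restrictions:\\ uniform bounds and sharp exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Weyl sums of degree $d$ over the integers below $2^r$ whose binary sum of digits lies in a residue class modulo $m$ or equals a given number $s$. In the first case we asymptotically double the saving in a bound of Shparlinski and Thuswaldner. We also prove an asymptotic formula which needs no Diophantine condition and whose error exponent is optimal for $m\ge 3d+30$. Furthermore, we show that the Gel'fond exponent of the Thue--Morse sequence for quadratic phases is $\log 3/\log 4$. In the second case, for a leading coefficient of finite Diophantine type, we obtain a power saving for every density $s/r$ and equidistribution for $r^{1/d}(\log r)^2\le s\le r/2$. The exponent $1/d$ is best possible.
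\end{abstract}

\keywords{Sum of digits, Weyl sum, Gel'fond exponent, sparse integers}
\subjclass[2020]{11A63, 11L07, 11L15}
\maketitle

\section{Introduction}

\subsection{Motivation and set-up}
Let $a_i(n)$, $i\ge0$, be the binary digits of $n$, let $\sigma(n)$ be their sum, and put $\e(z)=\exp(2\pi iz)$. Much of what is known about $\sigma$ rests on the theorem of Gel'fond~\cite{Gel} that, for $\theta\notin\Z$, the sequence $\e(\theta\sigma(n))$ has uniformly small correlation with linear phases. Here we are concerned with the phases given by
\begin{equation}\label{eq:Poly}
f(n)=\alpha_1n+\dots+\alpha_dn^d,\qquad \alpha_1,\dots,\alpha_d\in\R.
\end{equation}
Throughout, $N=2^r$. We consider the sets
$$
\cE_{k,m}(r)=\{0\le n<N:\ \sigma(n)\equiv k \bmod m\},\qquad
\cG_s(r)=\{0\le n<N:\ \sigma(n)=s\}
$$
and, for integers $\ell\ge1$, the sums
$$
U_f(r,\ell,k,m)=\sum_{n\in\cE_{k,m}(r)}\e(\ell f(n)),\qquad
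S_f(r,\ell,s)=\sum_{n\in\cG_s(r)}\e(\ell f(n)).
$$

Two kinds of estimates are known. Those of the first kind depend on an approximation
\begin{equation}\label{eq:Approx}
|\alpha_d-a/q|<q^{-2},\qquad \gcd(a,q)=1 .
\end{equation}
Shparlinski and Thuswaldner~\cite[Theorem~2.1]{ST} combined an idea from~\cite{BCS} with the Vinogradov mean value theorem~\cite{BDG,W1,W2} to show that, for $d\ge3$,
\begin{equation}\label{eq:ST}
\begin{split}
|U_f(r,\ell,k,m)|\le N^{1+o(1)}\Bigl(&(\ell/q)^{\frac1{2d^2-4d+4}}+(\ell/N^{d-2})^{\frac1{2d^2-2d}}\\
&+N^{-\frac1{2d^2-6d+6}}+(q/N^{d-1})^{\frac1{2(d-1)^2}}\Bigr).
\end{split}
\end{equation}
This saves about half of the exponent $1/(d(d-1))$ which the mean value theorem gives for unrestricted sums. Their bound for $S_f(r,\ell,s)$ is nontrivial only if $s/r$ exceeds a constant, which is $0.264\ldots$ for $d=3$ and tends to $1/2$ as $d$ grows.

Estimates of the second kind concern sums of $\e(\theta\sigma(n)+f(n))$ and are uniform in the coefficients of $f$; see Thuswaldner and Tichy~\cite{TT}, Konieczny~\cite{Kon}, and Fan and Konieczny~\cite{FK}. They come from repeated differencing, so the saving in the exponent is at best exponentially small in $d$. It is noted in~\cite[Section~2]{FK} that for the Thue--Morse sequence the correct exponent is unknown for every $d\ge2$.

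We obtain bounds which are uniform in $f$ and save $(1+O(1/d))/d^2$ in the exponent, unless linear phases already rule this out. In that case they give the exact exponent. For the sets $\cG_s(r)$ we determine, up to logarithmic factors, how small $s$ can be if $f(n)$ is to remain equidistributed.

The main new idea is to apply Vinogradov's method directly to a short block of digits, and then to slide the block along the binary expansion. Each position of the block produces rational approximations to the coefficients of $f$, and neighbouring positions are forced to produce the same ones.

\subsection{Outline}
Section~\ref{sec:Main} contains the statements and Section~\ref{sec:Preps} the auxiliary lemmas. Congruence conditions and twisted sums are treated in Section~\ref{sec:Dense}. Section~\ref{sec:Sparse}, which is independent of Sections~\ref{sec:Preps} and~\ref{sec:Dense}, deals with a fixed sum of digits. In Section~\ref{sec:Comments} we say what remains open.

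\section{Main results}\label{sec:Main}

\subsection{Concepts and notation}
We write $\|x\|$ for the distance from $x$ to $\Z$, and $\E_{x<X}$ for the average over the integers $0\le x<X$. The \emph{Diophantine type} of an irrational $\alpha$ is the infimum of those $\vartheta$ for which $\inf_{t\ge1}t^\vartheta\|t\alpha\|>0$. Implied constants may depend on $d$, $\eps$ and $\theta$, and on $m$ unless we say otherwise. We always assume that $r$ is large in terms of these parameters.

Let $\cM$ be the class of functions $g(n)=\prod_{i<r}g_i(a_i(n))$ with $|g_i|\le1$. It contains $\e(\theta\sigma(n)+\xi n)$ for all real $\theta$ and $\xi$. We put
$$
\cA(g,f)=\E_{n<N}\,g(n)\e(f(n)).
$$
The \emph{Gel'fond exponent} is
\begin{equation}\label{eq:lambda}
\lambda(\theta)=\lim_{r\to\infty}\frac1r\log_2\max_{\xi\in\R}\Bigl|\sum_{n<2^r}\e(\theta\sigma(n)+\xi n)\Bigr|.
\end{equation}
The maximum is submultiplicative in $r$, so the limit exists and is also the infimum. By~\cite{Gel} we have $\lambda(\theta)<1$ for $\theta\notin\Z$ and $\lambda(1/2)=\log3/\log4$. Many other values are computed in~\cite{FSS}. Taking $\xi=0$ shows that $\lambda(\theta)\ge\log_2|2\cos\pi\theta|$. Finally, we set
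$$
\Lambda_m=\max_{0<h<m}\lambda(h/m),\qquad J(2)=4,\qquad J(d)=d(d+20)\quad(d\ge3).
$$

\subsection{Weyl sums with congruence conditions on the sum of digits}
Our first result has the same hypotheses as~\eqref{eq:ST}.

\begin{theorem}\label{thm:Weyl}
Let $d\ge3$ and let $f$ satisfy~\eqref{eq:Poly} and~\eqref{eq:Approx}. For every $g\in\cM$,
\begin{equation}\label{eq:Weyl1}
|\cA(g,\ell f)|\le N^{o(1)}\Bigl(\frac\ell q+\frac1N+\frac q{N^{d-1}}\Bigr)^{\kappa(d)},\qquad
\frac1{\kappa(d)}=\frac{d(d-1)^2}{d-2}=d^2+1+\frac2{d-2},
\end{equation}
and
\begin{equation}\label{eq:Weyl2}
|\cA(g,\ell f)|\le N^{o(1)}\Bigl((\ell/q)^{\frac1{2^{d-1}+2d}}+N^{-\frac1{2^{d-1}+2}}+(q/N^{d-1})^{\frac1{2^{d-1}+2d-2}}\Bigr).
\end{equation}
The same bounds hold for $N^{-1}|U_f(r,\ell,k,m)|$, uniformly in $k$ and $m$.
\end{theorem}

For $d\ge6$, each term of~\eqref{eq:Weyl1} has a larger exponent than the corresponding term of~\eqref{eq:ST}. The bound~\eqref{eq:Weyl2} is a simple variant of the argument of~\cite{ST}, included to cover small degrees. For $\ell=1$ and $\alpha_d$ of type $1$, the savings in the exponent of $N$ compare as follows.
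\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}\hline
$d$&3&4&5&6&7&$d\to\infty$\\ \hline
\eqref{eq:ST}&$1/12$&$1/14$&$1/26$&$1/42$&$1/62$&$\sim1/(2d^2)$\\ \hline
Theorem~\ref{thm:Weyl}&$1/9$&$1/10$&$1/18$&$1/34$&$5/252$&$\sim1/d^2$\\ \hline
\end{tabular}
\end{center}

Our main result dispenses with~\eqref{eq:Approx}.

\begin{theorem}\label{thm:Asymp}
Let $d,m\ge2$. Uniformly in $k$, $\ell$ and all $f$ of the form~\eqref{eq:Poly},
$$
U_f(r,\ell,k,m)=\frac1m\sum_{n<N}\e(\ell f(n))+O\bigl(N^{\Lambda_m+o(1)}+N^{1-1/J(d)+o(1)}\bigr).
$$
For every $r$, the supremum of the absolute value of the error over $f$ and $k$ is at least $N^{\Lambda_m}/m$. This supremum equals $N^{\Lambda_m+o(1)}$ if $m\ge3d+30$, and also if $d=2$ and $m$ is even or at least $6$.
\end{theorem}

As a consequence, the exponent of $q$ in~\eqref{eq:ST} can be raised from about $1/(2d^2)$ to $1/d$, and the range of $q$ extends from $N^{d-1}$ to $N^d$.

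\begin{cor}\label{cor:q}
For $d\ge3$, $m\ge2$ and $f$ satisfying~\eqref{eq:Poly} and~\eqref{eq:Approx},
$$
|U_f(r,\ell,k,m)|\le N^{1+o(1)}\Bigl(\bigl(\ell/q+q/N^d\bigr)^{1/d}+N^{-1/J(d)}+N^{\Lambda_m-1}\Bigr).
$$
The exponent $1/d$ cannot be increased.
\end{cor}

\subsection{Weyl sums twisted with digital sequences}
Theorem~\ref{thm:Asymp} follows from the next estimate.

\begin{theorem}\label{thm:Gelfond}
Let $d\ge2$ and $\theta\in\R$. Uniformly over $f$ of the form~\eqref{eq:Poly},
$$
\Bigl|\sum_{n<N}\e(\theta\sigma(n)+f(n))\Bigr|\le N^{\max\{\lambda(\theta),\,1-1/J(d)\}+o(1)}.
$$
\end{theorem}

Thus, in the terminology of~\cite{FK}, the Gel'fond exponents of orders $d$ and $1$ coincide whenever $\lambda(\theta)\ge1-1/J(d)$. Since $\log3/\log4>3/4$, this settles the quadratic case for the Thue--Morse sequence:
$$
\max_{\alpha_1,\alpha_2\in\R}\Bigl|\sum_{n<N}(-1)^{\sigma(n)}\e(\alpha_1n+\alpha_2n^2)\Bigr|=N^{\log3/\log4+o(1)}.
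$$
For $d\ge3$ the proof rests on an inverse theorem.

\begin{theorem}\label{thm:Inverse}
Let $d\ge3$, $\eps>0$ and $N^\eps\le E\le N^{1/J(d)}$. If $g\in\cM$ and $|\cA(g,f)|\ge1/E$, then there are integers $q,c_2,\dots,c_d$ with
$$
1\le q\le E^{5d},\qquad |\alpha_i-c_i/q|\le E^{5d}N^{-i}\quad(2\le i\le d).
$$
\end{theorem}

\subsection{Weyl sums over integers with a fixed sum of digits}
By the symmetry $n\mapsto N-1-n$ we may suppose that $s\le r/2$.

\begin{theorem}\label{thm:Sparse}
Let $d\ge3$ and let $\alpha_d$ be of finite Diophantine type $\tau$. There is $c=c(d,\tau)>0$ such that, for $1\le s\le r/2$ and $1\le\ell\le2^{cr}$,
$$
S_f(r,\ell,s)\ll r\binom rs\exp\Bigl(-c\max\bigl\{s^2/r,\ (s^d/r)^{1/(2d-1)}\bigr\}\Bigr),
$$
where the implied constant depends only on $d$ and $\alpha_d$.
\end{theorem}

This is a power saving whenever $s/r$ is bounded away from zero. By Weyl's criterion, the points $f(n)$, $n\in\cG_s(r)$, become equidistributed modulo $1$ as $r\to\infty$ throughout the range
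$$
r^{1/d}(\log r)^2\le s\le r/2.
$$
This range is optimal apart from the logarithm.

\begin{theorem}\label{thm:Sharp}
There is a number $\alpha$ of Diophantine type $1$ such that, for every $d\ge3$ and $1\le s\le r^{1/d}(\log r)^{-2}$, all but $o(\#\cG_s(r))$ of the $n\in\cG_s(r)$ satisfy $\|\alpha n^d\|\le1/r$.
\end{theorem}

The same critical density occurs in work of Manai~\cite{Man} on the normality of polynomial images of random real numbers with sparse digits. The Fourier estimates there exploit the leading digit of a large real frequency, whereas here the cancellation has to come from the Diophantine properties of $\alpha_d$. Our reduction to a multilinear form, and our use of digit changes, follow Green's treatment of integers with missing digits~\cite{Gr}.

\section{Preparations}\label{sec:Preps}

\subsection{Rational approximations}
Under~\eqref{eq:Approx} we have
\begin{equation}\label{eq:transfer}
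\|t\alpha_d\|\ge1/(2q)\qquad(1\le t\le q/2).
\end{equation}
Write $f_i=f^{(i)}/i!$. For integers $0\le n,n'\le Z$ and $1\le i<d$,
\begin{equation}\label{eq:bil}
f_i(n)-f_i(n')=(n-n')\sum_{l=i+1}^db_{il}\alpha_l,\qquad
b_{il}\in\Z,\quad b_{i,i+1}=i+1,\quad b_{il}\ll Z^{l-i-1}.
\end{equation}
We put $A_i=d!/(i-1)!$, so that $A_i=iA_{i+1}$ and $A_{d+1}=1$.

\begin{lemma}\label{lem:tri}
Let the integers $b_{il}$ have the properties in~\eqref{eq:bil}. If $\|\sum_{l>i}b_{il}\xi_l\|\le\delta Z^{-i}$ for $1\le i<d$, then $\|d!\,\xi_l\|\ll\delta Z^{1-l}$ for $2\le l\le d$.
\end{lemma}

\begin{proof}
Multiply the inequality with $i=l-1$ by $A_{l+1}$. Downward induction on $l$ gives $\|A_l\xi_l\|\ll\delta Z^{1-l}$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $b\ge2$ be an integer. Suppose that for $0\le v\le v_1$ there are integers $c_v$ and $1\le t_v\le H$ with $|t_vb^v\gamma-c_v|\le\delta$. If $2bH\delta<1$, then $c_v/(t_vb^v)$ does not depend on $v$.
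\end{lemma}

\begin{proof}
The integer $bt_{v+1}c_v-t_vc_{v+1}$ is at most $(b+1)H\delta<1$ in absolute value.
\end{proof}

\subsection{Large values and blocks of digits}
The next lemma is the core of Vinogradov's method; compare~\cite[Section~5.2]{Vau}.

\begin{lemma}\label{lem:box}
Fix an integer $j\ge1$ and $\eta,\eps>0$. Let $F(\boldsymbol\beta)=\sum_{x<X}c_x\e(\beta_1x+\dots+\beta_jx^j)$ with $|c_x|\le1$. Suppose that the average of $|F|$ over a family of $B$ points of $\R^j$, not necessarily distinct, is at least $X/E$. Then there is a subfamily of $\gg_{j,\eta,\eps}BE^{-j(j+1)}X^{-\eps}$ points, any two of which satisfy $\|\beta_i-\beta_i'\|\le\eta X^{-i}$ for $1\le i\le j$.
\end{lemma}

\begin{proof}
Let $p=j(j+1)/2$. By orthogonality, $\int_{[0,1]^j}|F|^{2p}$ is at most its value for $c_x=1$, which is $O(X^{p+\eps})$ by~\cite{BDG,W1,W2}. Divide the torus into equal boxes $\mathcal B$ whose $i$th side is $1/\lceil X^i/\eta\rceil$. The Sobolev inequality in each variable gives
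$$
\sup_{\mathcal B}|F|^{2p}\ll X^p\sum_{I\subseteq\{1,\dots,j\}}\int_{\mathcal B}\Bigl|\Bigl(\prod_{i\in I}X^{-i}\partial_i\Bigr)F^p\Bigr|^2 .
$$
As $F^p$ has degree $O(X^i)$ in $\beta_i$, Parseval's identity yields $\sum_{\mathcal B}\sup_{\mathcal B}|F|^{2p}\ll X^{2p+\eps}$. By H\"older's inequality, the sum of $|F|^{2p}$ over the family is at least $B(X/E)^{2p}$. Hence some box contains the required number of points.
\end{proof}

\begin{lemma}\label{lem:window}
Let $g\in\cM$, $|\cA(g,f)|\ge1/E$ and $U=2^u$, and suppose that $H=UE^{d(d-1)}N^\eps\le N$. For every $V=2^v$ with $0\le v\le r-u$ there are integers $0\le n_v'<n_v<N$ such that $h_v=n_v-n_v'\le H$ and
\begin{equation}\label{eq:coll}
\bigl\|V^i\bigl(f_i(n_v)-f_i(n_v')\bigr)\bigr\|\le U^{-i}\qquad(1\le i<d).
\end{equation}
Moreover, $U\mid h_0$.
\end{lemma}

\begin{proof}
Every integer in $[0,N)$ is uniquely of the form $n+Vx$, where $0\le x<U$ and the digits of $n$ in positions $v,\dots,v+u-1$ vanish. We have $g(n+Vx)=g'(n)g''(x)$ with $|g'|,|g''|\le1$, and
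$$
f(n+Vx)=f(n)+\sum_{i=1}^{d-1}V^if_i(n)x^i+\alpha_dV^dx^d .
$$
Apply Lemma~\ref{lem:box}, with $j=d-1$, $c_x=g''(x)\e(\alpha_dV^dx^d)$ and $\eps/2$, to the $N/U$ points $(V^if_i(n))_{1\le i<d}$. We obtain at least $2N/H$ values of $n$, any two of which satisfy~\eqref{eq:coll}. Two of them differ by at most $H$. For $v=0$ all of them are multiples of $U$.
\end{proof}

\subsection{Bounds of unrestricted Weyl sums}
Here $\phi(z)=\sum_{i=0}^d\phi_iz^i$ is a real polynomial, $d\ge3$, and $Z$ is large in terms of $d$ and a small $\eps>0$. We need a result of Baker~\cite[Lemma~4.6]{Bak1}, restated in~\cite[Lemma~1]{Bak2}. The coprimality condition imposed there can be met by cancelling a common factor.

\begin{lemma}\label{lem:Baker}
Suppose that an integer $h\ge1$ satisfies $\|h\phi_i\|\le Z^{1-i}/(4d^4)$ for $2\le i\le d$, and that $|\sum_{z=1}^Z\e(\phi(z))|\ge H>h^{1-1/d}Z^\eps$. Then there is a positive integer $t\le(Z/H)^dZ^\eps$ with $\|t\phi_i\|\le(Z/H)^dZ^{\eps-i}$ for $1\le i\le d$.
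\end{lemma}

We deduce that weak information on the high coefficients lowers the effective degree.

\begin{lemma}\label{lem:lower}
Let $3\le j\le d+1$, $M\ge Z^\eps$ and $|\E_{z<Z}\e(\phi(z))|\ge1/M$. Suppose that there is an integer $p$ with
\begin{equation}\label{eq:pQ}
1\le p\le Q,\qquad\|p\phi_i\|\le QZ^{-i}\quad(j\le i\le d),
\end{equation}
where $QM^{(j-1)(j-2)+2}\le Z$. Then there is a positive integer $t\ll M^dZ^\eps$ such that $\|t\phi_i\|\ll M^dZ^{\eps-i}$ for $1\le i\le d$.
\end{lemma}

\begin{proof}
Let $B=\lfloor M^{(j-1)(j-2)+1/2}\rfloor$, so that $BQ\le ZM^{-3/2}$. For integers $0\le y<B$ we then have $|\E_{z<Z}\e(\phi(z+py))|\ge1/(2M)$. By~\eqref{eq:pQ}, for $i\ge j-1$ the coefficient of $z^i$ in $\phi(z+py)-\phi(z)$ lies within $O(BQZ^{-i-1})=O(M^{-3/2}Z^{-i})$ of an integer. Deleting these terms changes the average by $O(M^{-3/2})$.

We may therefore apply Lemma~\ref{lem:box} in degree $j-2$, with $c_z=\e(\phi(z))$ and $\eps/4$. It gives $y\ne y'$ such that the coefficient of $z^i$ in $\phi(z+py)-\phi(z+py')$ is within $\eta Z^{-i}$ of an integer for $1\le i\le j-2$, and hence for all $i\ge1$. If $\eta$ is small enough, Lemma~\ref{lem:tri} shows that $h=d!\,p|y-y'|$ satisfies the first condition of Lemma~\ref{lem:Baker}. The second holds with $H=Z/(2M)$, since $h\le H$ and $H\ge Z^{1/2}$.
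\end{proof}

\subsection{Separation of digits}
The first lemma of this subsection is the differencing step of~\cite{BCS,ST}. We use it at both ends of the binary expansion.

\begin{lemma}\label{lem:diff}
Let $g\in\cM$ and $|\cA(g,f)|\ge1/E$. Let $X\in[2E^2,N]$ be a power of $2$ and $Z=N/X$. For each of the two choices
$$
\phi^\flat(z)=f(x+Xz)-f(x'+Xz),\qquad \phi^\sharp(z)=f(z+Zx)-f(z+Zx')
$$
of $\phi$, there are distinct integers $x,x'\in[0,X)$ with $|\E_{z<Z}\e(\phi(z))|\ge1/(2E^2)$.
\end{lemma}

\begin{proof}
Write $n=x+Xz$ or $n=z+Zx$. The Cauchy inequality in $z$ gives $E^{-2}\le1/X+\max_{x\ne x'}|\E_{z<Z}\e(\phi(z))|$.
\end{proof}

Both polynomials have degree at most $d-1$. With $h=x-x'$, their coefficients for $1\le i<d$ are
\begin{equation}\label{eq:phi}
\phi_i^\flat=X^ih\sum_{l>i}b_{il}\alpha_l\quad(b_{il}\ll X^{l-i-1}),\qquad
\phi_i^\sharp=Zh\sum_{l>i}b_{il}\alpha_l\quad(b_{il}\ll N^{l-i-1}).
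\end{equation}

\begin{lemma}\label{lem:smooth}
Let $R\le N$ be a power of $2$, and let $\psi(n)=\sum_{i\le d}\beta_in^i$ with $\beta_i\ll RN^{-i}$. For $0\le n<N$ write $n=n_-+n_+$, where $0\le n_-<N/R$ and $N/R$ divides $n_+$. Then each of the functions $\e(\pm(\psi(n)-\psi(n_+)))$ can be written as $\sum_\nu c_\nu\e(\xi_\nu n_-+\xi_\nu'n_+)$ with $\sum_\nu|c_\nu|\ll1$.
\end{lemma}

\begin{proof}
The difference $\psi(n)-\psi(n_+)$ is a polynomial with bounded coefficients in the point $(Rn_-/N,n_+/N)\in[0,1]^2$. Multiply its exponential by a fixed smooth cut-off which equals $1$ on $[0,1]^2$, and expand in a Fourier series of period $2$.
\end{proof}

\section{Estimates of Weyl sums with congruence conditions and digital twists}\label{sec:Dense}

We use throughout the identity
\begin{equation}\label{eq:orth}
U_f(r,\ell,k,m)=\frac1m\sum_{h=0}^{m-1}\e(-hk/m)\sum_{n<N}\e\bigl(h\sigma(n)/m+\ell f(n)\bigr).
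\end{equation}

\subsection{Proof of Theorem~\ref{thm:Weyl}}
By~\eqref{eq:orth} it suffices to treat $\cA(g,\ell f)$. Denote its absolute value, which we may assume to be nonzero, by $1/E$.

Put $K=E^{d(d-1)}N^\eps$, let $U=2^u$ be the least power of $2$ with $U^{d-2}>2^dK$, and let $H=UK\ll K^{(d-1)/(d-2)}$. For~\eqref{eq:Weyl1} it is enough to show that
\begin{equation}\label{eq:H}
H\gg\min\{q/\ell,\ N,\ N^{d-1}/q\},
\end{equation}
so we may assume that $H\le N$. Put $\gamma=d\ell\alpha_d$. Lemma~\ref{lem:window} with $i=d-1$ gives
$$
\|h_v2^{(d-1)v}\gamma\|\le U^{1-d}\qquad(0\le v\le r-u).
$$
Since $2^dHU^{1-d}<1$, Lemma~\ref{lem:chain} shows that all these inequalities describe the same rational approximation $\rho$ to $\gamma$. The case $v=0$ gives $h_0\rho\in\Z$, and the case $v=r-u$ gives $|\gamma-\rho|\le N^{1-d}$. Thus $\|h_0d\ell\alpha_d\|\le HN^{1-d}$, and~\eqref{eq:H} follows from~\eqref{eq:transfer}.

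For~\eqref{eq:Weyl2}, put $K=E^{2^{d-1}}N^\eps$ and apply Lemma~\ref{lem:diff} to $\ell f$ with $2E^2\le X<4E^2$. We may assume that $Z\ge K$, as otherwise the second term of~\eqref{eq:Weyl2} suffices. The leading coefficient of $\phi^\flat$ is $\gamma=d\ell hX^{d-1}\alpha_d$. By Dirichlet's theorem there is a reduced fraction $c/t$ with $t\le Z^{d-1}/K$ and $|t\gamma-c|\le KZ^{1-d}$. Weyl's inequality~\cite[Lemma~2.4]{Vau} gives
$$
E^{-2}\le N^{o(1)}(1/t+1/Z+tZ^{1-d})^{2^{2-d}},
$$
which forces $t\le K$. By~\eqref{eq:transfer}, either $KX^d\gg q/\ell$ or $KX^{d-1}\gg N^{d-1}/q$. This proves~\eqref{eq:Weyl2}.

\subsection{Proof of Theorem~\ref{thm:Inverse}}
Let $E_0=N^{1/J(d)}\ge E$, so that also $|\cA(g,f)|\ge1/E_0$.

\subsubsection*{Step 1: weak approximations to the high coefficients}
Choose $U=2^u$ with $E_0^{20d+1}\le U<2E_0^{20d+1}$. As $d(d-1)+20d+1<J(d)$, Lemma~\ref{lem:window} applies with $E_0$ and provides integers $0<h_v<N$. Let $w$ be the odd part of the greatest common divisor of all the $h_v$, and let $D$ be the largest power of $2$ dividing $h_0$. Put
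$$
L=N/w,\qquad t_0=h_0/(wD),\qquad t_v=h_v/w\quad(v\ge1).
$$
Then $U\le D\le L$ and $t_v\le L$. Moreover, $t_0$ is odd and no odd prime divides every $t_v$.

Let $j$ be the least integer with $U^j\ge E_0L^3$. Then $j\ge4$, and minimality gives $E_0^{20d(j-1)}\le L^3\le N^3$. Consequently
\begin{equation}\label{eq:j}
4\le j\le4+3d/20,\qquad j\le d+1,\qquad L\ge E_0^{20(j-1)^2/3}.
\end{equation}
We show by downward induction that
\begin{equation}\label{eq:weak}
\|A_iwD\alpha_i\|\ll DN^{1-i}\qquad(j<i\le d).
\end{equation}
By~\eqref{eq:coll} and~\eqref{eq:bil}, for $V=2^v\le N/U$ we have
$$
\Bigl\|V^{i-1}h_v\Bigl(i\alpha_i+\sum_{l>i}b_{i-1,l}\alpha_l\Bigr)\Bigr\|\le U^{1-i},\qquad b_{i-1,l}\ll N^{l-i}.
$$
Multiply by $A_{i+1}t_vwD/h_v$, which equals $A_{i+1}$ or $A_{i+1}D$. By the induction hypothesis, each term with $l>i$ is then within $O(V^{i-1}t_vDN^{1-i})$ of an integer. Hence $\gamma=A_iwD\alpha_i$ satisfies
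$$
\|t_vV^{i-1}\gamma\|\ll t_vDU^{1-i}\le L^2U^{-j}.
$$
As $L^3U^{-j}\le1/E_0$, Lemma~\ref{lem:chain} shows that these inequalities describe a single rational approximation $\rho$ to $\gamma$. Its denominator divides every $t_v2^{v(i-1)}$, so $\rho\in\Z$. The case $v=r-u$ gives $\gamma-\rho\ll DN^{1-i}$, which is~\eqref{eq:weak}. Thus
\begin{equation}\label{eq:weak2}
\alpha_l\in\frac1{d!\,wD}\Z+O\bigl(N^{1-l}/w\bigr)\quad(j<l\le d),\qquad wD\le N .
\end{equation}

\subsubsection*{Step 2: a criterion for approximating all coefficients}
For $\omega\in\{1,N\}$, let $\cP_\omega(P)$ be the assertion that there is an integer $p$ with
$$
1\le p\le P,\qquad\|p\omega\alpha_l\|\le PN^{1-l}\quad(2\le l\le d).
$$
Let $F\in\{E,E_0\}$ and apply Lemma~\ref{lem:diff} with $F$ and some $X\ge2F^2$. Take $\phi=\phi^\flat$ if $\omega=1$ and $\phi=\phi^\sharp$ if $\omega=N$. Put $\Gamma=2(j-1)(j-2)$. We claim that if $\phi$ satisfies~\eqref{eq:pQ} with
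\begin{equation}\label{eq:crit}
XQE_0^{\Gamma+5}\ll N,
\end{equation}
then $\cP_\omega(P)$ holds for some $P\ll F^{2d+1}X^d$.

Indeed, Lemma~\ref{lem:lower} applies with $M=2F^2$ and a sufficiently small $\eps$. It gives $t\le F^{2d+1}$ with $\|t\phi_i\|\le F^{2d+1}X^iN^{-i}$ for $1\le i<d$. Multiply by $X^{d-1-i}$ if $\omega=1$, and by $X$ if $\omega=N$. In view of~\eqref{eq:phi}, the claim follows from Lemma~\ref{lem:tri}, with $N$ in place of $Z$ and with $\xi_l=thX^{d-1}\alpha_l$ or $\xi_l=thN\alpha_l$, respectively.

\subsubsection*{Step 3: two applications of the criterion}
First take $F=E_0$ and $E_0^{2j+1}\le X<2E_0^{2j+1}$. Let $i\ge j$. By~\eqref{eq:phi} and~\eqref{eq:weak2},
\begin{align*}
\|p\phi_i^\flat\|&\ll pX^{i+1}N^{-i}=pXZ^{-i}&&\text{for }p=d!\,w\max\{1,D/X^j\},\\
\|p\phi_i^\sharp\|&\ll XN^{1-i}\le X(N/X^j)Z^{-i}&&\text{for }p=d!\,wX,
\end{align*}
where the second line uses $D\mid N$. In both cases~\eqref{eq:pQ} holds with $Q\ll XN/\min\{L,X^j\}$. Now $X^2E_0^{\Gamma+5}\le X^j$, because $(2j+1)(j-2)\ge\Gamma+6$. Also, by~\eqref{eq:j},
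$$
X^2E_0^{\Gamma+5}\ll E_0^{2j^2-2j+11}\le L .
$$
So~\eqref{eq:crit} holds, and we obtain $\cP_1(P_0)$ and $\cP_N(P_0)$ with $P_0\ll E_0^{(2j+3)d+1}$.

Next take $F=E$ and $2E^2\le X<4E^2$. With the integers $p$ supplied by $\cP_1(P_0)$ and $\cP_N(P_0)$, respectively, \eqref{eq:phi} gives
$$
\|p\phi_i^\flat\|\ll XP_0Z^{-i},\qquad\|pX\phi_i^\sharp\|\ll XP_0Z^{-i}.
$$
Thus~\eqref{eq:pQ} holds with $Q\ll XP_0$. Condition~\eqref{eq:crit} holds too, since by~\eqref{eq:j}
$$
(2j+3)d+\Gamma+10\le0.345d^2+12.5d+22<J(d)\qquad(d\ge3).
$$
As $E^{2d+1}X^d\ll E^{4d+1}$, we conclude that $\cP_1(P)$ and $\cP_N(P)$ hold with $P=E^{5d}$. Note that $P^4E^6\le N$.

\subsubsection*{Step 4: comparing the two approximations}
We now have integers $1\le q,p\le P$ and $c_l,c_l'$ such that, with $\beta_l=\alpha_l-c_l/q$,
$$
q|\beta_l|\le PN^{1-l},\qquad|pN\alpha_l-c_l'|\le PN^{1-l}\qquad(2\le l\le d).
$$
Suppose that
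\begin{equation}\label{eq:small}
q|\beta_l|\le1/(2PN).
\end{equation}
Then the integer $qc_l'-pNc_l=qpN\beta_l-q(pN\alpha_l-c_l')$ has absolute value less than $1$. Hence it vanishes, and $|\beta_l|\le PN^{-l}$ as required. Since~\eqref{eq:small} is clear for $l\ge3$, it remains to prove it for $l=2$.

Assume that it fails. Choose a power of $2$ with $PE^3\le R<2PE^3$, put $Y=N/R$, and write $n=x+Yy$ with $x<Y$ and $y<R$. The number $\gamma=2\beta_2Y$ satisfies
$$
1/(PR)<q|\gamma|\le2P/R .
$$
Replacing $n$ by $Yy$ in $\sum_{l\ge3}\beta_ln^l$ causes an error $O(P/R)=O(E^{-3})$. The Fourier coefficients of the $q$-periodic function $\e(\sum_lc_ln^l/q)$ have absolute sum at most $q^{1/2}$. Therefore there are weights $|a_x|,|b_y|\le1$ with
$$
|\E_{x<Y}\E_{y<R}\,a_xb_y\e(\gamma xy)|\gg q^{-1/2}E^{-1}.
$$
By the Cauchy inequality in $x$,
$$
E^{-2}\ll\frac qR\sum_{|h|<R}\min\Bigl\{1,\frac1{Y\|\gamma h\|}\Bigr\}
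\ll\frac qR(1+|\gamma|R)\Bigl(1+\frac{\log N}{|\gamma|Y}\Bigr)\ll E^{-3}\log N,
$$
because $|\gamma|Y\ge N/(PR)^2\gg1$. This contradicts $E\ge N^\eps$ and completes the proof.

\subsection{Proof of Theorem~\ref{thm:Gelfond} for $d\ge3$}
In this subsection and the next we put
$$
\delta=\min\{1-\lambda(\theta),1/J(d)\},\qquad S=\E_{n<N}\e(\theta\sigma(n)+f(n)).
$$
We must show that $S\ll N^{-\delta+O(\eps)}$. For a power of two $M\le N$, definition~\eqref{eq:lambda} gives
\begin{equation}\label{eq:G}
G_M(\xi):=\E_{z<M}\e(\theta\sigma(z)+\xi z)\ll M^{-\delta}N^\eps\qquad(\xi\in\R).
\end{equation}

We may assume that $|S|\ge N^{-1/J(d)}$. Put $P=N^{5d/J(d)}\le N^{1/4}$. By Theorem~\ref{thm:Inverse} and the Chinese remainder theorem,
$$
f(n)\equiv\alpha_1n+\pi_1(n)/w+\pi_2(n)/D+\psi(n)\pmod1,
$$
where $w$ is odd, $D$ is a power of $2$, and $wD\le P$. Here $\pi_1$ and $\pi_2$ are integer polynomials without constant or linear terms, whose contents are coprime to $w$ and $D$, respectively. Further, $\psi(n)=\sum_{i\ge2}\beta_in^i$ and $T=\max\{1,\max_i|\beta_i|N^i\}\le P$.

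A second use of Theorem~\ref{thm:Inverse} shows that, for all $g\in\cM$,
\begin{equation}\label{eq:ends}
|\cA(g,\pi_2/D)|\le N^\eps D^{-1/(6d)},\qquad|\cA(g,\psi)|\le N^\eps T^{-1/(6d)}.
\end{equation}
Indeed, suppose that the first bound fails. Then the theorem applies with $E=D^{1/(6d)}>N^\eps$, and approximates the coefficients of $\pi_2/D$ within $PN^{-2}$ by fractions with a common denominator at most $D^{5/6}$. Such approximations must be exact, contrary to the coprimality condition. If the second bound fails, take $E=T^{1/(6d)}$. The approximating fractions must then be zero, and we get the contradiction $T\le T^{5/6}$.

Let $R$ be the least power of $2$ with $R\ge T$, and put $M=N/(DR)$. Write $n=x+Dz+Ny/R$ with $x<D$, $z<M$ and $y<R$. By~\eqref{eq:ends} and Lemma~\ref{lem:smooth}, for all $g\in\cM$ we have
$$
\E_{x<D}\,g(x)\e(\pi_2(x)/D)\ll N^\eps D^{-1/(6d)},\qquad
\E_{y<R}\,g(y)\e(\psi(Ny/R))\ll N^\eps R^{-1/(6d)}.
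$$
In $S$ we replace $\psi(n)$ by $\psi(Ny/R)$ using Lemma~\ref{lem:smooth}, and we expand $\e(\pi_1(n)/w)$ in the characters $\e(tn/w)$. By Hua's bound~\cite[Theorem~7.1]{Vau}, the coefficients of this expansion are $O(w^{-1/d+\eps})$. The variables $x,z,y$ are now separated. Since $w$ is odd, we obtain
$$
S\ll N^{3\eps}w^{-1/d}(DR)^{-1/(6d)}\max_\xi\sum_{t\bmod w}|G_M(\xi+t/w)|.
$$
Let $W$ be the least power of $2$ with $W\ge w$. Then $W^2\le M$ and
$$
G_M(\xi)=G_W(\xi)\,G_W(W\xi)\,G_{M/W^2}(W^2\xi).
$$
Orthogonality gives $\sum_{t\bmod w}|G_W(\xi+t/w)|^2\le2$ for every $\xi$. We apply the Cauchy inequality to the first two factors and~\eqref{eq:G} to the third. This yields
$$
S\ll N^{4\eps}w^{-1/d}(DR)^{-1/(6d)}(DRw^2/N)^{\delta}\le N^{-\delta+4\eps},
$$
because $\delta\le1/(6d)$.

\subsection{Proof of Theorem~\ref{thm:Gelfond} for $d=2$}
By Dirichlet's theorem there is $1\le t\le N^{1/2}$ with $\|t2^{\lfloor r/2\rfloor}\alpha_2\|\le N^{-1/2}$. Hence $\alpha_2\equiv c_1/w+c_2/D+\beta\pmod 1$ with reduced fractions, where $w$ is odd, $D$ is a power of $2$, and $T=|\beta|N^2$ satisfies
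$$
w\le N^{1/2},\qquad wD\le N,\qquad wT\ll N,\qquad wDT\le N^{3/2}.
$$
Let $[x]_2$ denote the largest power of $2$ not exceeding $x$. Put
$$
P_1=[\max\{w,D\}]_2,\qquad P_2=[\min\{N,\max\{w,T\}\}]_2,\qquad M=\max\{1,N/(P_1P_2)\},
$$
$$
X=\bigl[\min\{P_1,(wP_1)^{1/2},N/P_2\}\bigr]_2,\qquad
Y=\bigl[\min\{P_2,(wP_2)^{1/2},N/P_1\}\bigr]_2 .
$$
Then $P_2\asymp\max\{w,T\}$, $w\ll P_i\ll N/w$ and $wP_1P_2\ll N^{3/2}$. It follows that
\begin{equation}\label{eq:XY}
\frac{XY}w\gg\min\Bigl\{(P_1P_2)^{1/2},\frac N{(wP_1)^{1/2}},\frac N{(wP_2)^{1/2}},\frac{N^2}{wP_1P_2}\Bigr\}\gg\Bigl(\frac NM\Bigr)^{1/2}.
\end{equation}

We split the digits of $n$ into four groups by writing $n=x+P_1v+Ny/Y+z$. Here $x<X$ carries the positions $i$ with $2^i<X$, and $y<Y$ those with $2^i\ge N/Y$. The variable $v<M$ carries the positions with $P_1\le2^i<N/P_2$, if there are any, and $z$ carries the rest. Since $D\mid P_1\mid N/Y$, we have $n\equiv x+z\pmod D$. In Lemma~\ref{lem:smooth} with $R=P_2$ we have $n_+=z_++Ny/Y$.

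Use that lemma to replace $\beta n^2$ by $\beta n_+^2$. Expand $\e(c_1n^2/w)$ in the characters $\e(tn/w)$; the coefficients are normalised Gauss sums, of modulus $w^{-1/2}$. The average over $v$ now splits off and is bounded by~\eqref{eq:G}. Thus
\begin{equation}\label{eq:AB}
S\ll N^\eps M^{-\delta}w^{-1/2}\,\E_z\sum_{t\bmod w}|A_z(t)B_z(t)|,
\end{equation}
where, for certain weights $|a_x|,|b_y|\le1$ independent of $z$ and $t$,
$$
A_z(t)=\E_{x<X}a_x\e\Bigl(\frac{2c_2xz}D+\frac{tx}w\Bigr),\qquad
B_z(t)=\E_{y<Y}b_y\e\Bigl(\frac{Ny}Y\Bigl(2\beta z_++\frac tw\Bigr)\Bigr).
$$
We claim that
\begin{equation}\label{eq:AB2}
\E_z\sum_t|A_z(t)|^2\ll w/X,\qquad\E_z\sum_t|B_z(t)|^2\ll(w/Y)\log N .
\end{equation}
On expanding the squares, the sum over $t$ gives a factor $w$ and forces $w\mid x-x'$ and $w\mid y-y'$, respectively.

If $D\le w$, then $X\le w$ and only $x=x'$ remains. Otherwise $P_1=D$, and $z$ is uniformly distributed over the multiples of $X$ modulo $D$. Averaging over $z$ then forces $2(x-x')$ to be a multiple of $wD/X\ge X$. This leaves $O(1)$ values of $x-x'$ and proves the first bound.

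If $T\le w$, then likewise only $y=y'$ remains. Otherwise $P_2\asymp T$, and $z_+=N\zeta/P_2$ with $\zeta$ uniform in $[0,P_2/Y)$. For $y-y'=wh$, the average over $\zeta$ is
$$
\ll\min\Bigl\{1,\frac Y{P_2\|\mu wh/Y\|}\Bigr\},\qquad\text{where }\mu=2T/P_2\asymp1 .
$$
The real numbers $\mu wh/Y$ lie in a bounded interval and have spacing $\gg w/Y\ge Y/P_2$. So the sum over $h$ is $O(\log N)$, which proves the second bound.

Combining~\eqref{eq:AB}, \eqref{eq:AB2} and~\eqref{eq:XY}, and recalling that $\delta\le1/4$, we find
$$
S\ll N^{2\eps}M^{-\delta}(w/(XY))^{1/2}\ll N^{2\eps}M^{-\delta}(M/N)^{1/4}\le N^{-\delta+2\eps}.
$$

\subsection{Proofs of Theorem~\ref{thm:Asymp} and Corollary~\ref{cor:q}}
The asymptotic formula follows from~\eqref{eq:orth} and Theorem~\ref{thm:Gelfond}. Denote its error term by $\Delta_k$. For $0<h<m$,
$$
\sum_{k=0}^{m-1}\e(hk/m)\Delta_k=\sum_{n<N}\e\bigl(h\sigma(n)/m+\ell f(n)\bigr).
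$$
As the limit~\eqref{eq:lambda} is an infimum, the right side has modulus at least $N^{\lambda(h/m)}$ for some linear $f$. This gives the lower bound, which by continuity is unaffected by requiring $\alpha_d\ne0$. If $m\ge3d+30$, then
$$
1-\Lambda_m\le-\log_2\cos(\pi/m)\le9/m^2<1/J(d).
$$
If $m$ is even or $m\ge6$, then $\Lambda_m\ge\log3/\log4>1-1/J(2)$. This proves Theorem~\ref{thm:Asymp}.

For the corollary, suppose that $|\E_{n<N}\e(\ell f(n))|\ge1/M$ with $N^\eps\le M\le N^{1/J(d)}$. Lemma~\ref{lem:lower} with $j=d+1$ and $p=Q=1$, followed by~\eqref{eq:transfer}, gives $M^dN^\eps\gg\min\{q/\ell,N^d/q\}$. Together with Theorem~\ref{thm:Asymp} this proves the bound. Finally, let $f(n)=n^d/q$ with $q=p^d$, where $p$ is a prime whose size is a sufficiently small power of $N$. The complete sum of $\e(f(n))$ modulo $q$ equals $p^{d-1}$, so $U_f(r,1,k,m)\sim Nq^{-1/d}/m$.

\section{Estimates of Weyl sums with a fixed sum of digits}\label{sec:Sparse}

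\subsection{Digit changes}
Put $\rho=s/r\le1/2$. For an interval $I$ of positions, let $x_I=\sum_{i\in I}\xi_i2^i$, where the $\xi_i\in\{0,1\}$ are independent with mean $\rho$. Let $y_I=x_I-x_I'$, where $x_I'$ is an independent copy of $x_I$. For real $\gamma$ define
$$
\cC_I(\gamma)=\{i\in I:\ 1/4\le\{2^i\gamma\}<3/4\}.
$$
Thus $i\in\cC_I(\gamma)$ means that the binary digits of $\{\gamma\}$ in places $i+1$ and $i+2$ differ. We have
\begin{equation}\label{eq:char}
0\le\E\,\e(\gamma y_I)=\prod_{i\in I}\bigl(1-4\rho(1-\rho)\sin^2(\pi2^i\gamma)\bigr)\le\exp(-\rho\,\#\cC_I(\gamma)).
\end{equation}
The next lemma converts a run of equal digits in $\gamma y_I$ into a much longer run in a small multiple of $\gamma$.

\begin{lemma}\label{lem:gap}
Let $I=[v,v+L)$. Let $a,b$ be integers with $b\ge7$ and $8b\le a\le L/16$, and suppose that $B=8b^2/\rho\le L/4$. If $\PP(\|\gamma y_I\|\le2^{-a})\ge2^{-b}$, then there are $i\in I$ and an integer $1\le t\le2^{b+8}$ with
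$$
\|t2^i\gamma\|\le2^{-a'},\qquad a'=\frac L{4(1+3B/a)}.
$$
If $3B<a$, we may also require $i\le v+a$.
\end{lemma}

\begin{proof}
Put $M=2^{a-3}$ and $\eta=2^{-b-7}$. If $\|\xi\|\le2^{-a}$, then $|\E_{t<M}\e(t\xi)|^2\ge1/2$. Taking $\xi=\gamma y_I$ and using~\eqref{eq:char}, we get
$$
\E_{t<M}\exp(-\rho\,\#\cC_I(t\gamma))\ge2^{-b-2}.
$$
Hence the set $\cT$ of $0\le t<M$ with $\#\cC_I(t\gamma)\le2b/\rho$ has at least $2^{-b-3}M=16\eta M$ elements.

Consider the positions $v\le i\le v+L/2$. If $\|t2^i\gamma\|>\eta$, then one of $i,\dots,i+b+5$ lies in $\cC_I(t\gamma)$. For each $t\in\cT$ this happens for at most $B/2$ positions $i$. So all but at most $B$ positions are \emph{good}, in the sense that $\|t2^i\gamma\|\le\eta$ for at least $8\eta M$ values of $t<M$.

For good $i$ choose a reduced fraction $c_i/t_i$ with $t_i\le M$ and $|t_i2^i\gamma-c_i|\le1/M$. The values of $t$ just mentioned satisfy $\|tc_i/t_i\|\le\eta+1/t_i$. Thus $8\eta M\le(2M/t_i)(2\eta t_i+3)$, which gives $t_i\le2^{b+8}$. If $i<i'\le i+a/2$ are both good, then
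$$
|2^{i'-i}t_{i'}c_i-t_ic_{i'}|\le2^{b+12-a/2}<1,
$$
and therefore $c_i/(t_i2^i)=c_{i'}/(t_{i'}2^{i'})$.

Cut the set of good positions into clusters at the gaps longer than $a/2$. Each such gap contains at least $a/3$ bad positions, so there are at most $1+3B/a$ clusters. There are at least $L/4$ good positions, so some cluster has at least $a'$ elements. If $i$ and $i'$ are its first and last elements, then
$$
\|t_i2^i\gamma\|\le t_i2^{i-i'}/M\le2^{-a'}.
$$
If $3B<a$, there is only one cluster, and it begins at a position $i\le v+B$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Sparse}}
Implied constants may now depend on $\tau$, and $r$ is large in terms of $\alpha_d$. Let $u=\lfloor r/(100d^2(\tau+1))\rfloor$. We may assume that $\ell\le2^u$. Then $\gamma=d!\,\ell\alpha_d$ satisfies
\begin{equation}\label{eq:dio}
\|t\gamma\|>2^{-r/16}\qquad(1\le t\le2^{3d^2u}).
\end{equation}
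Put $I_l=[(l-1)u,lu)$ for $1\le l<d$ and $I_d=[(d-1)u,r)$. Let $x_l=x_{I_l}$ and $y_l=x_l-x_l'$ be independent for different $l$, and put $n=x_1+\dots+x_d$.

Conditionally on $\sigma(n)=s$, the integer $n$ is uniform on $\cG_s(r)$. This event has probability at least $1/(r+1)$, because $s$ is the most likely value of $\sigma(n)$. We detect it by integrating $\e(\theta(\sigma(n)-s))$ over $\theta\in[0,1]$, and then apply the Cauchy inequality once for each $x_l$. The resulting $d$-fold difference of $\theta\sigma(n)+\ell f(n)$ is $\gamma y_1\cdots y_d$. Hence
$$
|S_f(r,\ell,s)|\le(r+1)\binom rs\Phi^{1/2^d},\qquad\Phi=\E\,\e(\gamma y_1\cdots y_d).
$$
We estimate $\Phi$ in two ways.

\subsubsection*{The term $s^2/r$}
With probability at least $1-de^{-\rho u}$, none of $y_2,\dots,y_{d-1}$ vanishes. Fix such values and also $x_1'$, and put $\xi=\gamma y_1\cdots y_{d-1}$. The set $\cC_{I_d}(\xi)$ and one binary digit determine $\{2^{(d-1)u}\xi\}$ to within $2^{-r/2}$. By~\eqref{eq:dio}, the map $x_1\mapsto\cC_{I_d}(\xi)$ is therefore at most two-to-one.

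Let $W=c_1\rho u$ with a small constant $c_1>0$. The number of subsets of $I_d$ with at most $W$ elements is at most $(er/W)^W\le\rho^{-\rho u/4}$. By Chernoff's inequality, $\PP(\sigma(x_1)<\rho u/2)\le e^{-\rho u/8}$. Each value of $x_1$ with $\sigma(x_1)\ge\rho u/2$ has probability at most $\rho^{\rho u/2}$. Averaging over $y_d$ by~\eqref{eq:char}, we obtain
$$
\Phi\ll e^{-\rho u/8}+\rho^{\rho u/4}+e^{-\rho W}\ll\exp(-c_1\rho^2u).
$$
This suffices, as $\rho^2u\gg s^2/r$.

\subsubsection*{The term $(s^d/r)^{1/(2d-1)}$}
Let $b=\lfloor c_0(s^d/r)^{1/(2d-1)}\rfloor$, where $c_0>0$ is small. Implied constants below do not depend on $c_0$. We may assume that $2^b\ge r$, since otherwise the claimed bound is trivial for small $c$. Note that
\begin{equation}\label{eq:b}
s/b^2\ge c_0^{-2},\qquad s^d/(rb^{2d-1})\ge c_0^{-2}.
\end{equation}
It suffices to derive a contradiction from $\Phi\ge2^{-b}$. Under this assumption we construct, for $1\le l<d$, positive integers $T_l,a_l,b_l$ such that
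\begin{equation}\label{eq:ind}
\PP\bigl(\|T_l\gamma y_{l+1}\cdots y_d\|\le2^{-a_l}\bigr)\ge2^{-b_l}
\end{equation}
and
$$
T_l\le2^{l^2u+O(b)},\qquad b\le b_l\ll b,\qquad\min\{r,s^l/b^{2l-1}\}\ll a_l\le u/16 .
$$

For $l=1$, put $\xi=\gamma y_2\cdots y_d$. By~\eqref{eq:char}, we have $\#\cC_{I_1}(\xi)\le(b+1)/\rho$ with probability at least $2^{-b-1}$. In that event $I_1$ contains $a_1\gg s/b$ consecutive positions outside $\cC_{I_1}(\xi)$. The first of them, $i$ say, satisfies $\|2^i\xi\|\le2^{-a_1}$. There are at most $2^b$ choices of $i$, and we take $T_1=2^i$ for the most likely one.

Suppose that~\eqref{eq:ind} holds for some $l\le d-2$. With probability at least $2^{-b_l-1}$, the values $y_{l+2},\dots,y_d$ are such that the conditional probability of the event in~\eqref{eq:ind} is at least $2^{-b_l-1}$. For these values apply Lemma~\ref{lem:gap} to $I_{l+1}$, with the parameters $a_l$ and $b_l+1$. Here $B\asymp rb^2/s$, so the hypotheses follow from~\eqref{eq:b} once $c_0$ is small. The lemma gives
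$$
a'\gg\min\{r,a_ls/b^2\}\gg\min\{r,s^{l+1}/b^{2l+1}\}.
$$
There are $2^{O(b)}$ possible pairs $(t,i)$. Taking the most likely one, and setting $T_{l+1}=t2^iT_l$ and $a_{l+1}=\lfloor\min\{a',u/16\}\rfloor$, we obtain~\eqref{eq:ind} for $l+1$.

Finally, apply Lemma~\ref{lem:gap} to~\eqref{eq:ind} with $l=d-1$ and the interval $I_d$, whose length is at least $r/2$. By~\eqref{eq:b} we have $a_{d-1}/B\gg c_0^{-2}$, so $3B<a_{d-1}$. We obtain $\|t2^iT_{d-1}\gamma\|\le2^{-r/16}$ with $i\le du$ and $t\le2^{O(b)}$. Since $b\le r^{1/2}$, this contradicts~\eqref{eq:dio}.

\subsection{Proof of Theorem~\ref{thm:Sharp}}
Let $\alpha=\sum_{i\in\mathcal K}2^{-i}$, where each $i\ge1$ is put in $\mathcal K$ independently with probability $p_i=\min\{1/2,(\log i)^2/i\}$. Almost surely, $\#(\mathcal K\cap[1,x])\ll(\log x)^3$ for $x\ge2$.

Fix $\eps>0$ and a large integer $v$. Consider the event that $|\alpha-a/q|\le q^{-2-\eps}$ for some integers $a$ and $2^{v-1}\le q<2^v$. Distinct fractions of this kind differ by more than $2^{-2v}$, so the first $2v+2$ digits of $\alpha$ leave at most one possible value of $a/q$. They therefore leave $O(1)$ possibilities for the first $\lfloor(2+\eps/2)v\rfloor$ digits. Hence the event has probability
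$$
\ll\prod_{2v+2<i\le(2+\eps/2)v}(1-p_i)\le\exp(-c_\eps(\log v)^2)
$$
for some $c_\eps>0$. By the Borel--Cantelli lemma, $\alpha$ is almost surely irrational and of type $1$. Fix an $\alpha$ with all these properties.

Call an integer $0\le h\le dr$ \emph{bad} if $\mathcal K$ meets $(h,h+\lceil2\log_2r\rceil]$. There are $O((\log r)^4)$ bad integers, and every other $h$ satisfies $\{2^h\alpha\}\le r^{-2}$. Write $n=\sum_{i\in I}2^i$ with $\#I=s$. If no $d$-tuple of elements of $I$ has a bad sum, then $\|\alpha n^d\|\le s^d/r^2\le1/r$.

There are $O(r^{j-1})$ tuples of positions with a given sum and exactly $j$ distinct entries. Each of them lies in a random $s$-element set $I$ with probability at most $(s/r)^j$. So the proportion of exceptional $n$ is $O(s^d(\log r)^4/r)=o(1)$.

\section{Comments}\label{sec:Comments}

We expect that the term $N^{1-1/J(d)}$ in Theorem~\ref{thm:Asymp} can always be omitted. We have not proved this when $m$ is small compared with $d$. In particular, the exact exponent for the Thue--Morse sequence remains open for $d\ge3$.

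Summing $U_f(r,\ell,k,m)$ over $k$ gives an unrestricted Weyl sum. Hence $\kappa(d)$ in Theorem~\ref{thm:Weyl} cannot be increased by more than a factor $1+O(1/d)$ without also improving the classical exponent $1/(d(d-1))$.

For a fixed sum of digits, Theorems~\ref{thm:Sparse} and~\ref{thm:Sharp} locate the threshold for equidistribution, but we do not claim that the rate of decay in Theorem~\ref{thm:Sparse} is optimal.

\end{document}
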